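\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\ub}{\bar u}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Obstructions to inertial manifolds]{Obstructions to inertial manifolds for the two-dimensional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inertial manifold theorem of Foias, Sell and Temam expresses the high modes of a parabolic equation as a function of the low modes, with a Lipschitz constant fixed in advance. We prove that this conclusion is false for the steadily forced Navier--Stokes equations in every smooth bounded planar domain, whatever the constant, the dimension and the cut-off. In a generic convex domain, for an open and dense set of forces, the best Lipschitz constant tends to infinity with the number $N$ of modes. For differentiable graphs at typical strong Kolmogorov flows on the torus it is at least $\exp(cN^{1/4})$. Normal hyperbolicity is not assumed.
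\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

The decompositions of linear skew product flows due to Sacker and Sell \cite{SS} and to Selgrade \cite{Sel} are the linear input for much of invariant manifold theory. Blumenthal and Latushkin \cite{BL} carried the Selgrade decomposition over to Banach bundles. For the derivative cocycle of a dissipative PDE over a chain transitive set, their theorem arranges all finite-dimensional exponentially separated subbundles in one increasing sequence. It does not say where these bundles lie. One would like them to be graphs of moderate slope over the low modes, and to be tangent to invariant manifolds of the same form.

Such manifolds, called \emph{inertial manifolds}, were constructed by Foias, Sell and Temam \cite{FST} under a spectral gap condition. An inertial manifold contains the global attractor and reduces the PDE to a finite system of ODE. The constructions in \cite{FST,CFNT}, and the spatial averaging method of Mallet-Paret and Sell \cite{MPS}, rest on an invariant cone of fixed aperture. The resulting graph has a Lipschitz constant prescribed beforehand, and a larger force is handled by taking more modes.

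\medskip

The two-dimensional Navier--Stokes equations were a main motivation for this theory, but the gap condition is not available for them; see \cite{Zel} for the history of the problem. Early arguments for the torus and the sphere were shown to be flawed in \cite{KZ2}. Ingimarson, Kukavica and Xu \cite{IKX} have recently settled the case of the round sphere affirmatively, using its special spectral structure. Negative results are known for other equations: reaction-diffusion equations in high dimension, for normally hyperbolic manifolds \cite{MPSS}; abstract parabolic equations \cite{Rom,EKZ}; and reaction-diffusion-advection systems on the circle \cite{KZ1}. In those examples the nonlinearity is designed for the purpose.

\medskip

In this paper we show that the conclusion of the Foias--Sell--Temam theorem fails for the Navier--Stokes equations themselves, with a smooth steady force and the no-slip boundary condition. We prove (1) that in every smooth bounded domain any prescribed Lipschitz constant is ruled out, in all dimensions at once, by a suitable force, and (2) that in a large class of domains, for a typical fixed force, the Lipschitz constant must blow up as modes are added.

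The main difficulty is that an invariant manifold which is not normally hyperbolic need not be tangent to the leading eigenvectors at a steady state. All invariant subspaces of a non-self-adjoint operator have to be considered, and in a general domain very little is known about its spectrum. We therefore avoid the spectrum. A bound on the slope of an invariant graph limits the backward growth of solutions on it. We contradict this limit using approximate solutions of the adjoint equation, carried by a shear in case (1) and by a billiard trajectory in case (2).

Several of our tools are classical: Dirichlet quotients \cite{BT,CFNT}, Kelvin's sheared waves, Gaussian beams \cite{Ral}, and quasimodes of non-self-adjoint operators \cite{Dav}. We also use Vishik's unstable vortex \cite{Vis,ABC}, which was first applied to attractors in bounded domains in \cite{KISZ}.

\subsection{Statement of results}

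\subsubsection*{Assumptions}
Let $\Omega$ be a bounded domain in $\R^2$ with $C^\infty$ boundary, or the torus $\T^2=(\R/2\pi\mathbb Z)^2$. In the first case we impose the no-slip condition, and in the second we require zero mean. We write $H$ for the usual $L^2$ space of solenoidal fields, with norm $|\cdot|$, and $\Pi$ for the Leray projection. Let $A=-\Pi\Delta$ be the Stokes operator and $B(u,v)=\Pi(u\cdot\nabla v)$. After scaling the viscosity to one, the equations read
\begin{equation}\label{eq:NS}
u'+Au+B(u,u)=f,\qquad f\in H^\infty:=H\cap C^\infty(\overline\Omega).
\end{equation}
They generate a semiflow $S(t)$ on $H$ with global attractor $\Ac$. Steady states exist, are smooth, and belong to $\Ac$. At a steady state $\ub$, the map $S(t)$, $t>0$, is Fr\'echet differentiable with compact derivative $e^{-tL}$, where
\[
Lw=Aw+B(\ub,w)+B(w,\ub).
\]
See \cite{BV,Tem} for these facts. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. We write $P_N$ for the orthogonal projection onto the first $N$ eigenvectors, and $Q_N=I-P_N$.

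\begin{defn}\label{def:graph}
An \emph{inertial graph} of dimension $N$ is a set $\Mc=\{p+\Phi(p):p\in O\}$, with $O\subset P_NH$ open and $\Phi:O\to Q_NH$ Lipschitz, such that
\begin{itemize}
\item[(a)] $\Ac\subset\Mc$; and
\item[(b)] for each steady state $\ub$ and each $t>0$, the map $S(t)$ sends some neighborhood of $\ub$ in $\Mc$ into $\Mc$.
\end{itemize}
The \emph{slope} of $\Mc$ is the Lipschitz constant of $\Phi$. We write $\ell_N(f)\in[0,\infty]$ for the infimum of the slopes of all inertial graphs of dimension $N$.
\end{defn}

This definition is deliberately weak. Suppose \eqref{eq:NS} is modified in any way outside a neighborhood of $\Ac$ in $D(A^s)$, $0\le s\le1$, and that the modified equation has an inertial manifold which is an $\ell$-Lipschitz graph over $P_NH$ in the norm $|A^s\cdot|$. That manifold is an inertial graph, of slope at most $(\lambda_N/\lambda_{N+1})^s\ell\le\ell$. So a lower bound for $\ell_N(f)$ applies to every cut-off and to each of the customary norms.

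\subsubsection*{Main results}
Our first result holds in every bounded domain and covers all dimensions simultaneously.

\begin{thmA}\label{thm:every}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $\ell>0$. There is a force $f\in H^\infty$ such that $\ell_N(f)\ge\ell$ for every $N\ge1$.
\end{thmA}

One might still hope for inertial manifolds of arbitrarily large dimension whose slope is bounded in terms of the force. Our second result excludes this under a condition on the billiard in $\Omega$. A unit speed billiard trajectory $\gamma:\R\to\overline\Omega$, with finitely many reflections in each bounded time interval, is called \emph{oblique} if it never meets $\partial\Omega$ tangentially or perpendicularly.

\begin{itemize}
\item[(H)] There are periodic trajectories $\gamma_1,\gamma_2$, with $\gamma_1$ oblique and $\gamma_2$ different from $\gamma_1$ and from its reversal, which are joined in both directions by oblique heteroclinic trajectories.
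\end{itemize}

\begin{thmA}\label{thm:billiard}
Let $\Omega\subset\R^2$ be a smooth bounded domain.
\begin{itemize}
\item[(a)] If $\Omega$ satisfies (H), then $\lim_{N\to\infty}\ell_N(f)=\infty$ for all $f$ in an open and dense subset of $H^\infty$.
\item[(b)] Condition (H) holds on a $C^\infty$-open and dense set of convex domains with positive boundary curvature.
\end{itemize}
\end{thmA}

The condition on the force in (a) is explicit: it suffices that some steady state have different mean circulations along $\gamma_1$ and $\gamma_2$.

The flat torus has no heteroclinic geodesics. There a different argument gives a rate for the standard Kolmogorov forcing. Recall that $\lambda_N\sim N/\pi$ on $\T^2$.

\begin{thmA}\label{thm:kolm}
Let $\Omega=\T^2$ and $m\in\mathbb N$, and let $f=(Rm^2\sin my,0)$, with steady state $\ub=(R\sin my,0)$. There are $c,R_0>0$, depending only on $m$, such that the following holds for all but countably many $R\ge R_0$. If $N$ is sufficiently large and $\lambda_N<\lambda_{N+1}$, then every inertial graph of dimension $N$ which is differentiable at $\ub$ has slope at least
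\[
\exp\big(c\,R^{1/2}\lambda_N^{1/4}\big).
\]
\end{thmA}

The proofs of Theorems \ref{thm:billiard} and \ref{thm:kolm} use only the linearization at one steady state. They therefore also locate the bundles of \cite{BL}, and rule out the cone condition itself.

\begin{cor}\label{cor:selgrade}
Let $f$ be a force as in Theorem \ref{thm:billiard}(a) or Theorem \ref{thm:kolm}. In the latter case consider only $N$ with $\lambda_N<\lambda_{N+1}$. There is a steady state $\ub$ such that the following hold for every $\ell>0$ and all sufficiently large $N$.
\begin{itemize}
\item[(a)] Let $\mathcal E$ be an invariant subbundle of dimension $N$ for the derivative cocycle, over an invariant set containing $\ub$; for instance, a sum of discrete Selgrade bundles. Then $\mathcal E_{\ub}$ contains a vector $e$ with $|Q_Ne|>\ell|P_Ne|$.
\item[(b)] The cone $\{|Q_Ne|\le\ell|P_Ne|\}$ is not forward invariant under $e^{-tL}$.
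\end{itemize}
\end{cor}

\begin{rmk}
These results do not decide whether some steady force has $\ell_N(f)=\infty$ for all $N$. Nor do they concern manifolds which are not graphs over the low modes. The existence problem in that widest sense is not settled here.
\end{rmk}

\subsubsection*{Plan for the paper}
Section \ref{sec:graphs} passes to the linearized semiflow and proves the backward growth bound. Section \ref{sec:prelim} collects the spectral information needed for Theorems \ref{thm:every} and \ref{thm:kolm}. The billiard obstruction is Proposition \ref{prop:main} in \S\ref{sec:billiard}. The proofs are completed in \S\ref{sec:complete}.

\section{Invariant graphs for the linearized semiflow}\label{sec:graphs}

\subsubsection*{Setting for \S\ref{sec:graphs}}
Fix a steady state $\ub$, a number $\rho>0$ with $\|\nabla\ub\|_\infty\le\rho$, a dimension $N$ and a number $\ell>0$. We abbreviate
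\[
P=P_N,\qquad Q=Q_N,\qquad\lambda=\lambda_N,\qquad\kappa=\sqrt{1+\ell^2}.
\]
Spaces are complexified when needed, and $\langle\cdot,\cdot\rangle$ is linear in its first argument.

\subsection{Passing to the linearization}

\begin{defn}
An \emph{$(N,\ell)$-graph for $L$} is the graph $\Gamma$ of an $\ell$-Lipschitz map $\Psi:PH\to QH$ such that $\Psi(0)=0$ and $e^{-tL}\Gamma\subset\Gamma$ for all $t\ge0$.
\end{defn}

The map $\Psi$ need not be linear. Note that $|e|\le\kappa|Pe|$ for $e\in\Gamma$.

\begin{lem}\label{lem:blowup}
\begin{itemize}
\item[(a)] If there is an inertial graph of dimension $N$ and slope at most $\ell$, then there is an $(N,\ell)$-graph for $L$. It can be taken linear if the inertial graph is differentiable at $\ub$.
\item[(b)] Every point $e$ of an $(N,\ell)$-graph $\Gamma$ is the value $e(0)$ of a solution $e(\cdot):\R\to\Gamma$ of $e'=-Le$.
\end{itemize}
\end{lem}

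\begin{proof}
(a) Let $r_n\downarrow0$ and put $\Phi_n(p)=r_n^{-1}(\Phi(P\ub+r_np)-Q\ub)$. These maps are $\ell$-Lipschitz and vanish at $0$, and their domains exhaust $PH$. By a diagonal argument we may assume that $\Phi_n(p)\rightharpoonup\Psi(p)$ for all $p$, where $\Psi$ is $\ell$-Lipschitz. Then $\Phi_n(p_n)\rightharpoonup\Psi(p)$ whenever $p_n\to p$. In the differentiable case, $\Psi=D\Phi(P\ub)$.

Fix $t>0$ and $p\in PH$. Let $e=p+\Psi(p)$ and $e_n=p+\Phi_n(p)$. Since $e^{-tL}$ is compact,
\[
v_n:=r_n^{-1}\big(S(t)(\ub+r_ne_n)-\ub\big)=e^{-tL}e_n+o(1)\longrightarrow e^{-tL}e.
\]
For large $n$ we have $Qv_n=\Phi_n(Pv_n)$, by Definition \ref{def:graph}(b). Hence $e^{-tL}e$ lies on the graph of $\Psi$.

(b) As $P$ has finite rank, $\|P(e^{-tL}-I)\|=\|(e^{-tL^*}-I)P\|\to0$ when $t\to0$. For small $t$, the map $p\mapsto Pe^{-tL}(p+\Psi(p))$ is therefore the identity plus a contraction, and so is onto. Thus $e^{-tL}\Gamma=\Gamma$ for small $t$, and we may take successive preimages of $e$.
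\end{proof}

\subsection{Backward growth}

A crude estimate of the transport term would give an error proportional to $\rho\sqrt\lambda$ in the next lemma. The improvement to $\sqrt{\rho\lambda}$ is essential for Theorem \ref{thm:every}.

\begin{lem}\label{lem:growth}
There is a constant $C_0$, depending only on $\Omega$, such that every solution $e(\cdot):\R\to\Gamma$ on an $(N,\ell)$-graph satisfies $|e(-t)|\le e^{\sigma t}|e(0)|$ for $t\ge0$, where
\begin{equation}\label{eq:sigma}
\sigma=\lambda+C_0\kappa^2\big(\rho+\sqrt{\rho\lambda}\big).
\end{equation}
\end{lem}

\begin{proof}
The semigroup is analytic, so $e(\cdot)$ is smooth with values in $D(A)$, and we may assume that it never vanishes. Put
\[
\mu=\frac{|A^{1/2}e|^2}{|e|^2},\qquad d=\frac{|(A-\mu)e|}{|e|}.
\]
Since $\langle B(\ub,e),e\rangle=0$,
\[
\tfrac12\mu'=-d^2-|e|^{-2}\big(\langle\ub\cdot\nabla e,Ae\rangle+\langle e\cdot\nabla\ub,(A-\mu)e\rangle\big).
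\]
The last inner product is at most $\rho d|e|^2$ in modulus. For the other one, write $Ae=-\Delta e+\nabla q$. Stokes regularity gives $|\nabla q|\le C|Ae|\le C(d+\mu)|e|$. Integration by parts gives
\[
|\langle\ub\cdot\nabla e,\Delta e\rangle|=\Big|\int\partial_k\ub_j\,\partial_je_i\,\partial_ke_i\Big|\le\rho\mu|e|^2,
\]
with no boundary term because $\ub=0$ on $\partial\Omega$. The field $\ub\cdot\nabla e-e\cdot\nabla\ub$ is solenoidal and vanishes on $\partial\Omega$, so it is orthogonal to $\nabla q$. Hence
\[
|\langle\ub\cdot\nabla e,\nabla q\rangle|=|\langle e\cdot\nabla\ub,\nabla q\rangle|\le C\rho(d+\mu)|e|^2.
\]
Altogether, $\mu'\le-d^2+C(\rho^2+\rho\mu)$.

Let $x=\mu-\lambda$. When $x>0$ we have $d\ge x|Pe|/|e|\ge x/\kappa$. Consequently there is a constant $C'$ such that
\[
x'\le-\frac{x^2}{2\kappa^2}\qquad\text{whenever}\qquad x\ge x_*:=C'\kappa^2\big(\rho+\sqrt{\rho\lambda}\big).
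\]
If $x$ exceeded $x_*$ at some time, it would blow up in finite backward time. So $\mu\le\lambda+x_*$ on $\R$. The lemma now follows from $-(\log|e|)'\le\mu+\rho$.
\end{proof}

\subsection{Testing against the adjoint equation}

Note that $D(L^*)=D(A)$.

\begin{lem}\label{lem:test}
Let $\Gamma$ be an $(N,\ell)$-graph for $L$, and let $\sigma$ be given by \eqref{eq:sigma}. The fields $w$ and $\varphi$ below may be complex.
\begin{itemize}
\item[(a)] If $w\neq0$ and $|Qw|\le|w|/(4\kappa)$, then $|\langle w,e\rangle|\ge|w||e|/(4\kappa)$ for some nonzero $e\in\Gamma$.
\item[(b)] For $e\in\Gamma$ and $\varphi\in C^1([0,T];D(A))$,
\[
|\langle\varphi(0),e\rangle|\le|e|\Big(e^{\sigma T}|\varphi(T)|+\int_0^Te^{\sigma t}|\varphi'+L^*\varphi|\,dt\Big).
\]
\item[(c)] For $e\in\Gamma$, $w\in D(A)$ and $\Re z>\sigma$,
\[
|\langle w,e\rangle|\le\frac{|e|\,|(L^*-z)w|}{\Re z-\sigma}.
\]
\end{itemize}
\end{lem}

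\begin{proof}
For (a), assume $|w|=1$ and let $v$ be whichever of $\Re w$, $\Im w$ has the larger norm. Then $|Pv|\ge1/2$ and $\ell|Qv|\le1/4$. With $e=Pv+\Psi(Pv)$ we get
\[
|\langle w,e\rangle|\ge\langle v,e\rangle\ge|Pv|\big(|Pv|-\ell|Qv|\big)\ge\frac{|e|}{4\kappa}.
\]
For (b), integrate the identity $\frac d{dt}\langle\varphi(t),e(-t)\rangle=\langle\varphi'+L^*\varphi,e(-t)\rangle$ and use Lemma \ref{lem:growth}. For (c), take $\varphi(t)=e^{-zt}w$ in (b) and let $T\to\infty$.
\end{proof}

Our test fields will come from stream functions. Let $\nabla^\perp=(-\partial_y,\partial_x)$ and $\varphi=\nabla^\perp\chi\in D(A)$. We have $L^*\varphi=\Pi(-\Delta\varphi-\ub\cdot\nabla\varphi+\varphi_j\nabla\ub_j)$. Since $\ub$ is solenoidal, $\nabla^\perp(\ub\cdot\nabla\chi)=\ub\cdot\nabla\varphi-\varphi\cdot\nabla\ub$. It follows that
\begin{equation}\label{eq:adjoint}
L^*\nabla^\perp\chi=\Pi\Big(\nabla^\perp(-\Delta\chi-\ub\cdot\nabla\chi)+(\operatorname{curl}\ub)\nabla\chi\Big).
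\end{equation}

\section{Spectral preliminaries}\label{sec:prelim}

\subsection{A small unstable vortex}\label{subsec:vortex}

We use the following consequence of the work of Vishik \cite{Vis} and of Albritton, Bru\'e and Colombo \cite{ABC}. For this form, see the section on the Vishik vortex in \cite{KISZ}.

\begin{thm}\label{thm:vishik}
There are a real solenoidal field $V\in C_c^\infty(\R^2)$, a number $z_0$ with $\Re z_0>0$, and a nonzero solenoidal field $w\in H^2(\R^2)$ such that
\[
\Delta w-\Pi(V\cdot\nabla w+w\cdot\nabla V)=z_0w.
\]
\end{thm}

Let $\Omega$ be a bounded domain, and assume $0\in\Omega$. Fix a solenoidal field $v\in C_c^\infty(\Omega)$ equal to $(y,0)$ near $0$, and a point $x_0\in\Omega\setminus\operatorname{supp}v$. Fix $\eta>0$ with $\eta\|\nabla v\|_\infty\le\Re z_0/4$. For large $n$, the field
\begin{equation}\label{eq:un}
\ub_n=\eta n^2v+nV\big(n(\cdot-x_0)\big)
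\end{equation}
is a steady state for the force $f_n=A\ub_n+B(\ub_n,\ub_n)\in H^\infty$. Let $L_n$ be the linearization at $\ub_n$.

\begin{lem}\label{lem:vortex}
For large $n$, the operator $-L_n$ has an eigenvalue with positive real part and a corresponding unit eigenvector $e_n$ with the following property. Along any subsequence and for any dimensions $N_n$ with $\lambda_{N_n}/n^2\to0$, we have $|P_{N_n}e_n|\to0$.
\end{lem}

\begin{proof}
Rescale to the domain $\Omega_n=n(\Omega-x_0)$. The steady flow becomes $V+U_n$, where $\|\nabla U_n\|_\infty\le\Re z_0/4$ and the support of $U_n$ leaves every compact set. Let $X$ be the space of solenoidal fields in $H^1(\R^2)$, and let $X_n=X\cap H^1_0(\Omega_n)$. The forms
\[
a_n(w,\varphi)=\langle\nabla w,\nabla\varphi\rangle+\langle zw+U_n\cdot\nabla w+w\cdot\nabla U_n,\varphi\rangle
\]
are coercive on $X_n$, uniformly in $n$ and in $z$ with $\Re z\ge\Re z_0/2$. Their solution operators $G_n(z):X^*\to X_n$ are uniformly bounded and holomorphic in $z$. Define $a$ and $G(z)$ on $X$ in the same way, with $U_n$ omitted.

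We claim that $G_n(z)\to G(z)$ strongly. Let $w_n=G_n(z)g$ and $w=G(z)g$, and let $\psi\in X\cap C_c^\infty$. For large $n$ we have $\psi\in X_n$ and $a_n(\psi,\cdot)=a(\psi,\cdot)$. Therefore
\[
c\|w_n-\psi\|_X^2\le\Re a_n(w_n-\psi,w_n-\psi)=\Re a(w-\psi,w_n-\psi),
\]
so $\|w_n-\psi\|_X\le C\|w-\psi\|_X$. Such $\psi$ are dense in $X$, which proves the claim.

The operator $Tw=V\cdot\nabla w+w\cdot\nabla V$ is compact from $X$ to $X^*$. Hence $G_n(z)T\to G(z)T$ in norm, and by Vitali's theorem the convergence is locally uniform in $z$. The operator $I+G(z)T$ is invertible for large real $z$ and has a kernel at $z_0$. By the analytic Fredholm theorem it is invertible on the boundary of a small disc $D$ about $z_0$.

Suppose $I+G_n(z)T$ were invertible throughout $D$ for infinitely many $n$. The maximum principle would bound the inverses at $z_0$ uniformly, contradicting the existence of the kernel. So for large $n$ there are $z_n\in D$ and unit vectors $w_n\in X$ with $w_n=-G_n(z_n)Tw_n$. These are rescaled unstable eigenvectors of $-L_n$, and they form a precompact sequence in $X$. In particular their $L^2$ norms are bounded below.

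Let $p_n\in X_n$ be the rescaled projection of $w_n$ onto the first $N_n$ modes. Then $\|p_n\|_{L^2}\le1$ and $\|\nabla p_n\|^2_{L^2}\le\lambda_{N_n}/n^2\to0$. Thus $p_n\rightharpoonup0$ in $L^2(\R^2)$. By precompactness, $\|p_n\|_{L^2}^2=\langle p_n,w_n\rangle\to0$.
\end{proof}

\subsection{Eigenvalues at the Kolmogorov flow}\label{subsec:kolm}

Here $\Omega=\T^2$ and $\ub=(R\sin my,0)$, and constants may depend on $m$. On vorticities $e^{ikx}\omega(y)$, the linearization acts as
\[
L_k=k^2-\partial_y^2+ikR\sin(my)\big(1-m^2(k^2-\partial_y^2)^{-1}\big),\qquad k\ne0,
\]
and as $L_0=-\partial_y^2$ on functions of zero mean. The reflection $y\mapsto-y$ conjugates $L_k$ to $L_{-k}$. With $e_j=e^{ijy}$, $n_j=k^2+j^2$ and $\beta_j=1-m^2/n_j$,
\begin{equation}\label{eq:matrix}
L_ke_j=n_je_j+\tfrac12kR\beta_j(e_{j+m}-e_{j-m}).
\end{equation}

The first lemma is proved by complex deformation; compare \cite{JW}. It reflects the concentration of slow eigenfunctions at the critical points of the shear, which is studied for passive scalars in \cite{AB}.

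\begin{lem}\label{lem:hole}
Let $R\ge1$ and let $k$ be sufficiently large. If $k^2+kR\zeta$ is an eigenvalue of $L_k$, then $|\zeta|\ge3/4$ or $\Re\zeta\ge1/20$.
\end{lem}

\begin{proof}
Put $h=kR$. Let $\omega$ be an eigenfunction and let $\psi''-k^2\psi=\omega$. Then $\psi$ solves a linear ODE with entire coefficients and constant leading coefficient, so $\psi$ and $\omega$ are entire and periodic. Restrict them to the contour
\[
y(s)=s-\frac{i}{4m}\cos ms,\qquad s\in\R/2\pi\mathbb Z.
\]
There $\partial_y$ becomes $D=y'(s)^{-1}\partial_s$. We take norms in $L^2(ds)$. Since $\Re\, y'(s)^{-2}\ge3/4$ and $|y'(s)|\ge1$, integration by parts gives, for any smooth periodic $g$,
\[
\Re\langle-D^2g,g\rangle\ge\tfrac12\|g_s\|^2-C\|g\|^2,\qquad
|\langle D^2g,g\sin ms\rangle|\le2\|g_s\|^2+C\|g\|^2.
\]
Normalize $\|\omega\|=1$. The first inequality gives $\|\psi\|=O(k^{-2})$, so that
\begin{equation}\label{eq:contour}
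-h^{-1}D^2\omega+i\sin(my(s))\,\omega=\zeta\omega+O(k^{-2})\quad\text{in }L^2.
\end{equation}
Moreover,
\[
i\sin(my(s))=\cos ms\,\sinh(\tfrac14\cos ms)+i\sin ms\,\cosh(\tfrac14\cos ms).
\]
Pair \eqref{eq:contour} with $\omega$ and take real parts. Then pair it with $\omega\sin ms$ and take imaginary parts. We obtain
\begin{align*}
\frac{\|\omega_s\|^2}{2h}+\frac14\|\omega\cos ms\|^2&\le\Re\zeta+O(k^{-1}),\\
\|\omega\sin ms\|^2&\le|\zeta|+\frac{2\|\omega_s\|^2}{h}+O(k^{-1}).
\end{align*}
Adding four times the first inequality to the second gives $1\le|\zeta|+4\Re\zeta+O(k^{-1})$, and the lemma follows.
\end{proof}

The second lemma spares us any symmetry assumption on the inertial graph.

\begin{lem}\label{lem:disjoint}
There is $k_0$ such that the following holds for all but countably many $R>0$. If $k\ge k_0$, $k'\ge0$ and $k'\ne k$, then $L_k$ and $L_{k'}$ have no common eigenvalue.
\end{lem}

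\begin{proof}
Suppose some pair $k,k'$ has a common eigenvalue for uncountably many $R$. We may assume that these values of $R$, and the common eigenvalues, form bounded sets.

Each of the two operators is a bounded perturbation of a self-adjoint operator whose spectral gaps tend to infinity. So for each of them there are arbitrarily large circles which avoid the spectrum for all $R$ in a given complex disc. The enclosed eigenvalues are the roots of a monic polynomial with coefficients holomorphic in $R$. The resultant of the two polynomials has uncountably many zeros, so it vanishes identically. Hence there are common eigenvalues along a sequence $R\to0$, converging to some
\[
n=k^2+j^2=k'^2+j'^2,\qquad j,j'\ge0,\quad j\ne j',\quad n\ge k_0^2.
\]
We show by perturbation theory \cite[Chapter II]{Kato} that this is impossible for large $n$. Put $\beta=1-m^2/n$.

If $2j=m$, then by \eqref{eq:matrix} the eigenvalues of $L_k$ near $n$ are $n\pm\frac i2k\beta R+o(R)$. Those of $L_{k'}$ are $n+O(R^2)$, a contradiction. The same applies if $2j'=m$.

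In all other cases the first order terms vanish. For $j\ne m$, the eigenvalues of $L_k$ near $n$ are
\[
n+\frac{k^2\beta}4\Big(\frac{\beta_{j+m}}{m^2+2jm}+\frac{\beta_{j-m}}{m^2-2jm}\Big)R^2+o(R^2)=n+\frac\beta2F(j^2)R^2+o(R^2),
\]
where, by partial fractions,
\[
F(x)=\beta\,\frac{n-x}{m^2-4x}+\frac{m^2(n+m^2)(n-x)}{n\big((n+m^2)^2-4m^2x\big)}.
\]
The same formula, with $j'$ in place of $j$, holds for $L_{k'}$ if $j'\ne m$. The second term of $F$ has derivative $O(n^{-2})$ on $[0,n]$. The values of the first term at $x,x'\in[0,n]$ differ by
\[
\frac{\beta(4n-m^2)|x-x'|}{|m^2-4x|\,|m^2-4x'|}\ge\frac{|x-x'|}{5n}.
\]
So $F(j^2)\ne F(j'^2)$. This settles the case $j,j'\ne m$.

Finally let $j=m$; the case $j'=m$ is the same. The vectors $e_m$ and $e_{-m}$ are then coupled at second order through $e_0$, and $F(m^2)$ has to be replaced by
\[
F(m^2)\pm\frac{n-2m^2}{2m^2}=\frac n{m^2}\Big(-\frac13\pm\frac12\Big)+O(1).
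\]
On the other hand, $F(j'^2)=n/(m^2-4j'^2)+O(1)$, uniformly in $j'$. The numbers $1/(m^2-4j'^2)$ accumulate only at zero. None of them equals $1/(6m^2)$ or $-5/(6m^2)$, since the equations $4j'^2=-5m^2$ and $20j'^2=11m^2$ have no integer solutions. So the second order coefficients again differ for large $n$.
\end{proof}

\section{Billiard trajectories and invariant graphs}\label{sec:billiard}

In this section $\Omega$ is a bounded domain and $\ub$ is a fixed steady state. For an oblique trajectory $\gamma$, the circulation along $\gamma$ is
\[
J(s)=\int_0^s\ub(\gamma(s'))\cdot\gamma'(s')\,ds'.
\]

\begin{prop}\label{prop:main}
Suppose that the limits $\alpha_\pm=\lim_{s\to\pm\infty}J(s)/s$ exist and that $\alpha_+>\alpha_-$. Then for each $\ell>0$ there are only finitely many $N$ for which $L$ has an $(N,\ell)$-graph.
\end{prop}

Under this hypothesis the functions
\[
a_\zeta(s)=\exp\big(i\zeta s-J(s)/2\big),\qquad\zeta\in\Sigma:=\{-\alpha_+/2<\Im\zeta<-\alpha_-/2\},
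\]
decay exponentially at both ends of $\R$, locally uniformly in $\zeta$. The proof has two steps.
\begin{enumerate}
\item In \S\ref{subsec:beams} we turn the $a_\zeta$ into a holomorphic family of approximate eigenvectors of $L^*$, with approximate eigenvalues $K^2+2K\zeta$ for large $K$.
\item In \S\ref{subsec:continuation} we take $K^2=\lambda_N$. These vectors are almost orthogonal to an invariant graph when $\Re\zeta$ is large. By analytic continuation this remains true when $\Re\zeta$ is very negative, where it is impossible.
\end{enumerate}

\subsection{Gaussian beams with the no-slip condition}\label{subsec:beams}

The construction follows \cite{Ral}, with a boundary layer added at each reflection to meet the second boundary condition. For the propagation of Stokes quasimodes along rays, see also \cite{Sun}.

\begin{lem}\label{lem:beam}
Let $\phi\in C_c^\infty(\R)$. For $K\ge1$ there are entire maps $w_K:\C\to D(A)$ such that, as $K\to\infty$ and locally uniformly in $\zeta$,
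\[
|w_K(\zeta)|=\|\phi a_\zeta\|_{L^2}+o(1),\qquad
K^{-1}\big|(L^*-K^2-2K\zeta)w_K(\zeta)\big|\le2\|\phi'a_\zeta\|_{L^2}+o(1).
\]
\end{lem}

\begin{proof}
Take finitely many consecutive segments of $\gamma$ whose union contains the part parametrized by $\operatorname{supp}\phi$ in its interior. No segment occurs twice with the same orientation, since $\alpha_+\ne\alpha_-$ prevents $\gamma$ from being periodic. None occurs with both orientations, since that would force a perpendicular reflection. So distinct segments can meet only transversally. Extend $\ub$ smoothly to $\R^2$, and prolong each segment slightly beyond its endpoints.

\smallskip
\noindent\emph{The beams.}
Near a segment use Cartesian coordinates $(s,r)$, where $s$ is the time parameter of $\gamma$ and $r$ is the transversal coordinate. Consider a function $be^{iK\theta}$, with $b$ smooth and supported in a thin tube about the segment, such that
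\[
\theta=s+\tfrac12M(s)r^2+O(r^3),\qquad b(s,0)=q(s)\phi(s)a_\zeta(s),
\]
where
\[
M'+M^2=0,\qquad\Im M>0,\qquad2q'+Mq=0.
\]
The quantity $|q|^2(\pi/\Im M)^{1/2}$ is constant along the segment. On the first segment we choose it equal to one. We have $\nabla\theta\cdot\nabla\theta=1+O(r^3)$, $\Delta\theta=M+O(r)$ and $2a_\zeta'=(2i\zeta-J')a_\zeta$. Therefore
\begin{equation}\label{eq:beam}
(-\Delta-\ub\cdot\nabla-K^2-2K\zeta)(be^{iK\theta})
=e^{iK\theta}\big(-2iKq\phi'a_\zeta+O(K^2|r|^3+K|r|+1)\big).
\end{equation}
This leaves us free to choose the $O(r^3)$ part of $\theta$ and the values of $b$ off the axis.

\smallskip
\noindent\emph{Reflections.}
Consider a reflection point. Let $\tau$ be arclength on $\partial\Omega$ measured from it, $\delta$ the distance to $\partial\Omega$, and $\nu$ the inward normal. Let $\vartheta\in(0,\pi/2)$ be the angle between $\gamma$ and the boundary. Superscripts $-$ and $+$ refer to the incoming and outgoing beams.

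On $\partial\Omega$, the phases $\theta^\pm$ agree to first order in $\tau$. Their second derivatives are $M^\pm\sin^2\vartheta$ plus real terms. We choose $M^+$ so that these agree, which gives $\Im M^+=\Im M^-$. We then choose the $O(r^3)$ part of $\theta^+$ so that $\theta^+=\theta^-$ on $\partial\Omega$ near the point.

Let $\theta^0$ be an almost holomorphic or almost antiholomorphic extension of this boundary phase. That is, $\bar\partial\theta^0$, respectively $\partial\theta^0$, vanishes to infinite order on $\partial\Omega$. Then $\partial_\nu\theta^0=\pm i\partial_\tau\theta^0$ on the boundary. We select the type for which $\partial_\nu\theta^0=i\cos\vartheta$ at the reflection point. As $\cos\vartheta>0$,
\begin{equation}\label{eq:layer}
\Im\theta^0\ge c(\tau^2+\delta)\quad\text{near the point, in }\overline\Omega.
\end{equation}
Determine the boundary values of $b^+$ and of a third amplitude $b^0$ from
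\[
b^-+b^++b^0=0,\qquad b^-\partial_\nu\theta^-+b^+\partial_\nu\theta^++b^0\partial_\nu\theta^0=0.
\]
At the reflection point $\partial_\nu\theta^\pm=\pm\sin\vartheta$. So this system is uniquely solvable nearby, and at the point itself it gives
\[
b^+=\frac{\sin\vartheta+i\cos\vartheta}{\sin\vartheta-i\cos\vartheta}\,b^-.
\]
We multiply $q$ by the same unimodular factor. The values prescribed for $b^+$ on the boundary and on the axis are then compatible, and $|q|^2(\pi/\Im M)^{1/2}=1$ persists. Extend $b^+$ smoothly to its tube. Extend $b^0$ in the same manner as $\theta^0$, with small support.

The sum of the three waves vanishes on $\partial\Omega$. Its normal derivative there is $ge^{iK\theta^0}$, with $g$ smooth and independent of $K$. Extend $g$ with small support, and add the correction $-\delta ge^{iK\theta^0}$.

\smallskip
\noindent\emph{The estimates.}
Let $\chi_K$ be $K^{1/4}$ times the sum of all beams, layers and corrections. Then $\chi_K=\partial_\nu\chi_K=0$ on $\partial\Omega$, so
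\[
w_K:=K^{-1}\nabla^\perp\chi_K\in D(A).
\]
The phases do not depend on $\zeta$, and the amplitudes can be made linear in the values and restrictions of $\phi a_\zeta$. (For $b^0$, an extension for which the Cauchy--Riemann equation holds to a large finite order is enough for the estimates below, and is given by a linear operator.) Hence $w_K$ is entire in $\zeta$.

By \eqref{eq:layer}, a layer $h=K^{1/4}b^0e^{iK\theta^0}$ has $H^j$ norm $O(K^{j-1/2})$. A correction, including the factor $K^{1/4}$, has $H^j$ norm $O(K^{j-3/2})$. So neither contributes to the limit of $|w_K|$. By \eqref{eq:adjoint}, the corrections contribute $O(K^{1/2})$ to $(L^*-K^2-2K\zeta)w_K$.

The same bound holds for the layers. Indeed, up to errors of arbitrarily high order in $1/K$, the function $h$ is holomorphic or antiholomorphic. Up to such errors, $\Delta h=0$ and $\Pi\nabla^\perp h=\pm i\Pi\nabla h=0$. The terms of size $K^2$ thus disappear, and the remaining ones are $O(K\cdot K^{-1/2})$.

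For the beams, integration in $r$ and the normalization of $q$ show that each contributes $\int|\phi a_\zeta|^2ds+o(1)$ to $|w_K|^2$, the integral being over its segment. Cross terms are $O(K^{-1/2})$ by transversality. Since $r$ has size $K^{-1/2}$ in these Gaussian integrals, the error terms in \eqref{eq:beam} contribute $O(K^{1/2})$ to $(L^*-K^2-2K\zeta)w_K$. The last term of \eqref{eq:adjoint} contributes $O(1)$. The main terms of \eqref{eq:beam} contribute at most $2K\|\phi'a_\zeta\|_{L^2}+o(K)$.
\end{proof}

\subsection{Analytic continuation}\label{subsec:continuation}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Suppose that there are $(N,\ell)$-graphs $\Gamma_N$ along a sequence $N\to\infty$, and put $K=\sqrt{\lambda_N}$. Since $\ub$ and $\ell$ are fixed, \eqref{eq:sigma} gives $\sigma\le K^2+C_1K$.

Apply Lemma \ref{lem:beam} to cut-offs $\phi$ which equal one on $[-j,j]$ and satisfy $|\phi|,|\phi'|\le1$. Let $j\to\infty$ sufficiently slowly with $K$. This gives holomorphic maps $w_K:\Sigma\to D(A)$ such that, locally uniformly on $\Sigma$,
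\begin{equation}\label{eq:quasi}
|w_K(\zeta)|\to\|a_\zeta\|_{L^2}\in(0,\infty),\qquad|(L^*-K^2-2K\zeta)w_K(\zeta)|=o(K).
\end{equation}
Fix $\zeta$ and write $w=w_K(\zeta)$. Then
\[
|A^{1/2}w|^2=\Re\langle L^*w,w\rangle+O(|w|^2)=(1+o(1))K^2|w|^2.
\]
Since $|(L^*-A)w|\le C|A^{1/2}w|$, it follows that $|(A-K^2-2K\zeta)w|\le C_2K|w|$ for large $K$, with $C_2$ independent of $\zeta$. As $A\ge K^2$ on $Q_NH$, we get
\[
|Q_Nw|\le\frac{C_2}{2|\Re\zeta|}\,|w|\qquad\text{if }\Re\zeta<0.
\]

Choose $\zeta_0\in\Sigma$ with $\Re\zeta_0=-2\kappa C_2$. By Lemma \ref{lem:test}(a), there are nonzero $e_N\in\Gamma_N$ such that the functions
\[
F_N(\zeta)=\frac{\langle w_K(\zeta),e_N\rangle}{|e_N|}
\]
satisfy $\liminf|F_N(\zeta_0)|>0$. These functions are holomorphic on $\Sigma$, and by \eqref{eq:quasi} they are locally uniformly bounded. By Lemma \ref{lem:test}(c) and \eqref{eq:quasi}, they tend to zero on $\Sigma\cap\{\Re\zeta>C_1\}$. Vitali's theorem now gives $F_N(\zeta_0)\to0$, a contradiction.
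\end{proof}

\section{Completing the proofs of Theorems \ref{thm:every}, \ref{thm:billiard} and \ref{thm:kolm}}\label{sec:complete}

\subsection{Proof of Theorem \ref{thm:every}}

We show that the force $f_n$ of \S\ref{subsec:vortex} works for large $n$. The vortex in \eqref{eq:un} excludes small dimensions, and the shear excludes all the others.

Suppose that for infinitely many $n$ there is an inertial graph for $f_n$, of some dimension $N_n$ and of slope at most $\ell$. Write $K=K_n=\lambda_{N_n}^{1/2}$.

\subsubsection{A lower bound for $K$}
The local unstable manifold of $\ub_n$ is contained in $\Ac$ and is tangent to the unstable subspace of $-L_n$; see \cite{BV}. Every unstable eigenvector therefore satisfies $|e|\le\kappa|P_{N_n}e|$. By Lemma \ref{lem:vortex}, there is $c_0>0$ such that $K\ge c_0n$ for all large $n$ under consideration.

\subsubsection{A sheared wave}
Lemma \ref{lem:blowup} gives an $(N_n,\ell)$-graph for $L_n$. We may take $\rho=Cn^2$ in \eqref{eq:sigma}, so that $\sigma\le K^2+CnK$. Near the origin, $\ub_n=(Sy,0)$ with $S=\eta n^2$. Define
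\[
k=\frac{K-c_0n/2}{\sqrt2},\qquad\xi(t)=\big(k,\,k(1+St)\big),\qquad E(t)=\exp\Big(-\int_0^t|\xi|^2\Big).
\]
Then $|\xi(0)|\ge K/2$ and $c_0nK/2\le K^2-|\xi(0)|^2\le c_0nK$. Also $|\xi(t)|^2\ge|\xi(0)|^2(1+St)$. Hence, with $C_1$ independent of $n$,
\begin{equation}\label{eq:decay}
e^{\sigma t}E(t)\le\exp\Big(C_1nKt-\frac\eta8(nKt)^2\Big).
\end{equation}
Fix $\tau$ so large that
\[
\Big(1+\frac{\eta\tau}{c_0}\Big)\exp\Big(C_1\tau-\frac{\eta\tau^2}8\Big)<\frac1{8\kappa},
\]
and put $T=\tau/(nK)$. Note that $ST\le\eta\tau/c_0$.

Choose a nonzero $g\in C_c^\infty(\R^2)$, independent of $n$. We take its support so close to $0$ that the functions $g^t(x,y)=g(x+Sty,y)$, $0\le t\le T$, are supported where $\ub_n=(Sy,0)$. They have the same $L^2$ norm as $g$, and their spatial derivatives are bounded uniformly in $n$ and $t$. Let
\[
\chi=E(t)\,g^t\,e^{i\xi(t)\cdot(x,y)},\qquad\varphi=\nabla^\perp\chi.
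\]
Both $g^t$ and the phase are annihilated by $\partial_t-Sy\partial_x$. Therefore
\[
(\partial_t-\Delta-\ub_n\cdot\nabla)\chi=-E(t)\,e^{i\xi(t)\cdot(x,y)}\big(2i\xi\cdot\nabla g^t+\Delta g^t\big).
\]
The vorticity of $\ub_n$ is constant on the support of $\chi$, so the last term in \eqref{eq:adjoint} is a gradient and is removed by $\Pi$. Thus, for $0\le t\le T$,
\[
|\varphi(t)|=E(t)\big(|\xi(t)|\,\|g\|_{L^2}+O(1)\big),\qquad|\varphi'+L_n^*\varphi|\le CK^2E(t).
\]
By \eqref{eq:decay}, the choice of $\tau$, and the identity $KT=\tau/n$,
\begin{equation}\label{eq:small}
e^{\sigma T}|\varphi(T)|+\int_0^Te^{\sigma t}|\varphi'+L_n^*\varphi|\,dt\le\Big(\frac1{8\kappa}+O(n^{-1})\Big)|\varphi(0)|.
\end{equation}
On the other hand,
\[
|Q_{N_n}\varphi(0)|\le\frac{|(A-|\xi(0)|^2)\varphi(0)|}{K^2-|\xi(0)|^2}\le\frac{CK|\varphi(0)|}{nK}=O(n^{-1})|\varphi(0)|.
\]
For large $n$, Lemma \ref{lem:test}(a) therefore applies to $\varphi(0)$. Together with Lemma \ref{lem:test}(b), it shows that the left side of \eqref{eq:small} is at least $|\varphi(0)|/(4\kappa)$. This is a contradiction. \qed

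\subsection{Proof of Theorem \ref{thm:billiard}}

(a) Let $\alpha_i(u)$ be the mean of $u(\gamma_i)\cdot\gamma_i'$ over one period, and let $\alpha=\alpha_1-\alpha_2$. This is a continuous linear functional on $D(A)\subset C(\overline\Omega)$. Suppose that a steady state satisfies $\alpha(\ub)\ne0$. Then one of the two heteroclinic trajectories in (H) has $\alpha_+>\alpha_-$. Proposition \ref{prop:main} and Lemma \ref{lem:blowup} give $\ell_N(f)\to\infty$.

Let $\mathcal U$ be the set of $f\in H^\infty$ which have a steady state with $\alpha(\ub)\ne0$ and with $L$ invertible. By the implicit function theorem, $\mathcal U$ is open. It remains to prove that it is dense.

The trajectories $\gamma_1$ and $\gamma_2$ share no segment, in either orientation. So some interior point of $\Omega$ is visited by $\gamma_1$ once per period and is not visited by $\gamma_2$. Near this point we can support a smooth solenoidal field $v$ with $\alpha(v)\ne0$.

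Now let $\ub$ be a steady state for a given $f$. For arbitrarily small $\epsilon$, the field $u=\ub+\epsilon v$ has $\alpha(u)\ne0$. The operator $A+tB(u,\cdot)+tB(\cdot,u)$ is invertible at $t=0$. By the analytic Fredholm theorem it is invertible for all $t$ outside a discrete set. For such $t$ close to one, the force $tAu+t^2B(u,u)$ lies in $\mathcal U$ and is close to $f$ in $C^\infty$.

(b) Xia and Zhang \cite{XZ} proved the following for a $C^r$-generic convex table with positive curvature: every periodic orbit is elliptic or hyperbolic, and every hyperbolic periodic orbit has a transverse homoclinic point. An inscribed triangle of maximal perimeter is an oblique periodic trajectory $\gamma_1$, and an orbit of maximal length is not elliptic \cite{MM}. So generically there is a hyperbolic triangle with a transverse homoclinic point. This property is $C^3$-open, and it is $C^r$-dense for every large $r$. It is therefore $C^\infty$-open and dense.

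By the Smale--Birkhoff theorem, $\gamma_1$ is joined in both directions to infinitely many periodic trajectories. Choose one of them, $\gamma_2$, different from $\gamma_1$ and from its reversal. A trajectory with a perpendicular reflection retraces itself, so its forward limit is the reversal of its backward limit. The connecting trajectories thus have no perpendicular reflections. By strict convexity they have no tangencies, and (H) follows. \qed

\subsection{Proof of Theorem \ref{thm:kolm}}

By Lemma \ref{lem:blowup}, it suffices to bound $\ell$ from below for a linear $(N,\ell)$-graph $\Gamma=\operatorname{graph}\Psi$, which we complexify. We first isolate one horizontal wave number. We then estimate a determinant from above in terms of $\ell$, and from below by Lemma \ref{lem:hole}.

\subsubsection{Reduction to one wave number}
Let $\delta>0$ be an absolute constant, to be fixed below. Put $R_0=\max\{1,16/\delta\}$, and let $R\ge R_0$ be as in Lemma \ref{lem:disjoint}. Let $k$ be the largest integer with $\lambda_N-k^2\ge\delta kR/4$, and put $h=kR$. Then $k\sim\sqrt{\lambda_N}$ as $N\to\infty$. For large $N$, maximality of $k$ gives
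\[
\delta h/4\le\lambda_N-k^2\le\delta h/2.
\]
Let $H_k$ be the space of fields with horizontal wave numbers $\pm k$. The space $P_NH_k$ is spanned by the modes with $|j|\le j_*:=\lfloor\sqrt{\lambda_N-k^2}\rfloor$. Its dimension is
\[
d=4j_*+2\ge\sqrt{\delta h}.
\]

By Lemma \ref{lem:disjoint}, each generalized eigenspace of $L|_\Gamma$ lies in $H_k$ or in $H_k^\perp$. The projection $P_N$ preserves both spaces. Hence $\Gamma\cap H_k$ is an invariant graph over $P_NH_k$. So the eigenvalues $\zeta_1,\dots,\zeta_d$ of
\[
X=h^{-1}\big(P_NL(I+\Psi)-k^2\big)\big|_{P_NH_k}
\]
satisfy the conclusion of Lemma \ref{lem:hole}.

Normalizing the Fourier modes in $H$ changes the off-diagonal entries in \eqref{eq:matrix} by factors $1+O(1/k)$. For large $N$ we can therefore write $X=X_0+Y+Z$, where:
\begin{itemize}
\item $X_0$ is a direct sum of $2m$ skew-symmetric tridiagonal matrices with off-diagonal entries $\pm\frac12$;
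\item $\|Y\|\le j_*^2/h+O(1/k)\le\delta$;
\item $Z=h^{-1}P_NLQ_N\Psi$ has norm at most $2\ell$ and rank at most $4m$, since its range involves only modes with $j_*-m<|j|\le j_*$.
\end{itemize}

\subsubsection{Two estimates for a determinant}
Let $\nu_0$ be the arcsine probability measure on the segment $\mathcal I=[-i,i]$, and let
\[
g(\zeta)=\log2+\int\log|\zeta-\zeta'|\,d\nu_0(\zeta')
\]
be the Green function of its complement. This function is continuous, vanishes on $\mathcal I$, is positive elsewhere, and tends to infinity at infinity.

The characteristic polynomial of a block of $X_0$ of size $n$ is a rescaled Chebyshev polynomial of the second kind. Its modulus is at most $(n+1)2^{-n}e^{ng(\zeta)}$. If $\Re\zeta=-\epsilon<0$, then $\|(X_0-\zeta)^{-1}\|\le1/\epsilon$. All but $4m$ of the singular values of $I+(X_0-\zeta)^{-1}(Y+Z)$ are then at most $1+\delta/\epsilon$, and the others are at most $1+(\delta+2\ell)/\epsilon$. Consequently,
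\begin{equation}\label{eq:upper}
\frac1d\log|\det(X-\zeta)|+\log2\le g(\zeta)+\frac\delta\epsilon+\frac{4m}d\log\Big((d+1)\Big(1+\frac{2\ell}\epsilon\Big)\Big).
\end{equation}

For the lower bound, let $\nu$ be $(1-\theta)\nu_0$ plus a point mass $\theta$ at the origin, where $0<\theta<1$. Then
\[
G(\zeta):=\log2+\int\log|\zeta-\zeta'|\,d\nu(\zeta')=(1-\theta)g(\zeta)+\theta\log(2|\zeta|).
\]
On $\{|\zeta|\ge2/3\}$ we have $G\ge\theta\log(4/3)$. On $\{\Re\zeta\ge1/20\}$, the function $g$ has a positive lower bound and $\log(2|\zeta|)\ge-\log10$. So we can fix $\theta$ and $c_1>0$ such that $G\ge c_1$ on both sets.

Next fix $\epsilon\le1/12$ such that $g\le c_1/4$ on $\mathcal I-\epsilon$, and set $\delta=\epsilon c_1/4$. All these constants are absolute. By Lemma \ref{lem:hole}, $G(\zeta_i+\epsilon)\ge c_1$ for every $i$. Put $\zeta=\zeta'-\epsilon$ in \eqref{eq:upper} and integrate against $d\nu(\zeta')$. This gives
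\[
c_1\le\frac1d\sum_{i=1}^dG(\zeta_i+\epsilon)\le\frac{c_1}2+\frac{4m}d\log\Big((d+1)\Big(1+\frac{2\ell}\epsilon\Big)\Big).
\]
For large $d$ it follows that $\ell\ge\exp(c_1d/(10m))$. Since $d\ge\sqrt{\delta kR}$ and $k\sim\sqrt{\lambda_N}$, the theorem is proved. \qed

\subsection{Proof of Corollary \ref{cor:selgrade}}

In both cases we have found a steady state for which $L$ has no linear $(N,\ell)$-graph when $N$ is large. An $N$-dimensional invariant subspace contained in the cone $\{|Q_Ne|\le\ell|P_Ne|\}$ would be such a graph. This proves (a).

For (b), suppose that the cone is forward invariant. Let $\mathcal K$ be the set of linear maps $P_NH\to Q_NH$ of norm at most $\ell$. This set is convex and weakly compact. For small $t>0$, the operator $P_Ne^{-tL}(I+\Psi)$ is invertible for all $\Psi\in\mathcal K$, as in the proof of Lemma \ref{lem:blowup}(b). So $e^{-tL}$ induces a graph transform $\mathcal K\to\mathcal K$, which is weakly continuous.

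By the Schauder--Tychonoff theorem, this transform has a fixed point for $t=2^{-j}$ and every large $j$. The fixed point sets are weakly compact and decrease with $j$, so they have a common point. Its graph is invariant for all dyadic $t$, hence for all $t\ge0$. It is therefore a linear $(N,\ell)$-graph, a contradiction. \qed

\end{document}
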